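\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sR}{\mathsf R}
\newcommand{\sg}{\sqrt g\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Sym}{Sym}

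\title{\bf Representations of the hypersurface deformation algebra\\
without ultralocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Hamiltonian constraints on the phase space of a Riemannian
metric which satisfy the Dirac algebra of hypersurface deformations, near a
time-symmetric solution of constant curvature, in every space dimension
$d\geq3$. The constraint may contain derivatives of any order of both the
metric and the momentum. This removes the ultralocality postulate from the
theorem of Hojman, Kucha\v r and Teitelboim. We find that ultralocality does
not follow from the algebra: there is a family of non-ultralocal
representations, depending on an arbitrary function of one variable. We prove
that there are no others, and that each representation differs from a Lovelock
constraint only by a canonical shift of the momentum and by terms quadratic in
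the constraints. In particular, for $d=3$ the algebra forces the Einstein
equations.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction.}

The \emph{phase space of geometrodynamics} consists of pairs $(g,\pi)$, where
$g_{ij}$ is a Riemannian metric on an oriented manifold of dimension $d\geq3$
and $\pi^{ij}=\sg p^{ij}$ is a symmetric tensor density. It carries the Poisson
bracket
\[
\{\Phi,\Psi\}=\int\Big(\frac{\delta\Phi}{\delta g}\cdot\frac{\delta\Psi}{\delta\pi}
-\frac{\delta\Psi}{\delta g}\cdot\frac{\delta\Phi}{\delta\pi}\Big).
\]
Diffeomorphisms are generated by the \emph{momentum constraint}
\[
D[Y]=\int\pi\cdot\Lie_Yg=\int\sg Y^i\fd_i,\qquad \fd_i=-2\nabla_jp^j_i .
\]
Let $H=\sg\fh$ be a scalar density, constructed naturally from $g$, $\pi$ and
their derivatives, and let $H[N]=\int NH$. Naturality gives
\begin{equation}\label{eq:diff}
\{D[Y],D[Y']\}=D\big[[Y,Y']\big],\qquad \{D[Y],H[N]\}=H[Y(N)].
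\end{equation}
We say that $H$ is a \emph{representation of the hypersurface deformation
algebra} if, in addition, it satisfies the \emph{Dirac relation}
\begin{equation}\label{eq:dirac}
\{H[N],H[M]\}=D[\omega(N,M)],\qquad \omega(N,M)=N\nabla M-M\nabla N .
\end{equation}
The basic example is the Hamiltonian constraint of general relativity:
\begin{equation}\label{eq:adm}
\fh=\frac1\gamma\Big(|p|^2-\frac{(\tr p)^2}{d-1}\Big)-\gamma(R-2\Lambda),
\qquad\gamma\neq0 .
\end{equation}
For $d\geq4$ one also has the constraints of the Lovelock theories \cite{L},
\cite{TZ}.

A density is called \emph{ultralocal} if it contains no derivatives of $\pi$.
Hojman, Kucha\v r and Teitelboim \cite{HKT} derived \eqref{eq:adm} from
\eqref{eq:dirac} for $d=3$, for ultralocal $H$ which are even in $\pi$.
Kucha\v r \cite{K} dropped evenness, which only adds a canonical shift of
$\pi$. In these works ultralocality comes from a separate kinematical
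postulate. The problem is to find all representations when this postulate is
omitted.

Farkas and Martinec \cite[Section IV]{FM} expected that omitting it would
probably make the analysis of \cite{HKT} intractable. They allow more general
structure functions than those in \eqref{eq:dirac}, but keep an ultralocal
quadratic kinetic term. Gomes and Shyam \cite{GS} also leave the structure
functions free, and admit derivatives of $\pi$, but only in constraints which
are quadratic in $\pi$ and are obtained by adding terms to \eqref{eq:adm}.
Bojowald and Duque \cite{BD} stressed that closure of the constraints does not
by itself guarantee covariance: one needs, in addition, that the variation of
the metric generated by $H[N]$ involve no derivatives of $N$ when the
constraints hold.

In this paper we solve the problem for all $H$ which are formal or convergent
power series at a \emph{vacuum}, that is, at a metric of constant curvature
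with $\pi=0$ where both $H$ and the velocity of the metric vanish. Such data
exist in \eqref{eq:adm} for every $\Lambda$. We make no assumption on the order
of the derivatives, the degree in $\pi$, parity, time reversal, or the
non-degeneracy of the kinetic term. The answer (Theorem \ref{th:main}) is
\begin{equation}\label{eq:answer}
\fh=W\big(h_c(g,p-\alpha),\,|\fd|^2\big).
\end{equation}
Here $h_c$ is a Lovelock constraint, $p\mapsto p-\alpha(g)$ is a canonical
shift, and $W(x,y)$ is a solution of
\begin{equation}\label{eq:pde}
W_x^2+2WW_y-4yW_y^2=1,\qquad W(0,0)=0,\quad W_x(0,0)=1 .
\end{equation}
The series $W(0,y)$ can be prescribed freely. Thus the uniqueness of $H$ fails
without ultralocality. The uniqueness of the dynamics survives: every $H$
generates the Lovelock equations, hence the Einstein equations if $d=3$, and the
covariance condition of \cite{BD} holds automatically. If $H$ is polynomial in
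the derivatives of $\pi$, then it is ultralocal.

We use the several-variable form of the $\lambda$-bracket calculus of
\cite{BDK}: the derivatives acting on each argument are replaced by an
independent variable, and the resulting polynomial identities are analysed by
differential order. The idea that the Jacobi identity restricts the dependence
of $H$ on derivatives of $\pi$ appears in \cite{BP}. We expand this identity in
powers of the momentum constraint. At each power it gives one and the same
functional equation for symbols, which we can solve.

In Section \ref{sec:1} we set up the algebra of natural differential functions.
In Section \ref{sec:2} we construct the representations \eqref{eq:answer} and
state the classification. Its proof takes up the remaining sections. Section
\ref{sec:3} treats the Jacobi identity. In Section \ref{sec:4} we determine $H$
modulo the momentum constraint, and in Section \ref{sec:5} we recover all of
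$H$.

The classification is local: it describes the germ of an analytic $H$, or the
Taylor series of a smooth one, at the vacuum. Matter fields and modified
structure functions are not considered.

\section{Natural differential functions.}\label{sec:1}

\subsection{The algebra $\cV$.}
Fix $\kappa\in\R$ and let
\[
\rho_{ijkl}=R_{ijkl}-\kappa(g_{ik}g_{jl}-g_{il}g_{jk}),\qquad
r=\rho_{ij}{}^{ij}=R-d(d-1)\kappa .
\]
Consider the polynomials in the components of $\rho$, $p$ and their covariant
derivatives in an oriented orthonormal frame. By the theory of normal
coordinates \cite{E}, they form a polynomial algebra on two kinds of generators.
The \emph{curvature variables} of order $t\geq2$ are the independent components
of $\nabla_{a_1}\cdots\nabla_{a_{t-2}}\rho_{ia_{t-1}ja_t}$, symmetrized in
$a_1,\dots,a_t$; they replace the Taylor coefficients of $g$ of order $t$. The
other generators are the components of the symmetrized covariant derivatives of
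$p$.

Let $o$ be the point where all generators vanish, let $\fm$ be its ideal, and
let $\cV$ be the $\fm$-adic completion. An element of $\cV$ is a series with
finitely many terms of each degree. A \emph{natural tensor} is an
$SO(d)$-equivariant tensor with components in $\cV$. All ideals and their powers
are taken closed, and $\gr$ refers to the $\fm$-adic filtration. The covariant
derivative preserves each $\fm^n$.

\begin{definition}
A natural density $H=\sg\fh$, $\fh\in\cV$, is called \emph{admissible} if $\fh$
and $\delta H[1]/\delta\pi$ vanish at $o$.
\end{definition}

For vectors $x,y$ and a symmetric tensor $a$ we write
\[
x\odot y=x\otimes y+y\otimes x,\qquad x^2=x\otimes x,\qquad
Ga=a-\frac{\tr a}{d-1}\,g,\qquad G^{-1}a=a-(\tr a)g .
\]

Let $S_{ijk}=\nabla_{(k}p_{ij)}$. We call the components of $\fd$ and of its
symmetrized derivatives the \emph{$\fd$-variables}. Their parts of highest order
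in $p$ are linearly independent, since $\xi\odot Y(\xi)=0$ implies $Y(\xi)=0$.
Also, $\fd$ is independent of $S$, since $Y^ig^{jk}+Y^jg^{ik}$ is totally
symmetric only for $Y=0$. Hence we may take as generators of $\cV$
\begin{equation}\label{eq:gens}
\text{the curvature variables},\quad p,\quad S,\quad
\text{the $\fd$-variables},\quad C,
\end{equation}
where $C$ is a complementary set of components of derivatives of $p$. Let $I$ be
the ideal generated by the $\fd$-variables. Its powers are preserved by
$\nabla$, and $\gr(\cV/I)$ is a polynomial algebra.

\subsection{Operators and symbols.}
A differential operator in one or several arguments is written in terms of
symmetrized covariant derivatives, with coefficients in $\cV$ tending to zero.
Thus it has finite order modulo each $\fm^n$. A congruence between operators
means a congruence between their coefficients. For an integral, we first
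integrate by parts so that one argument is not differentiated. The values of the
symmetrized derivatives of the arguments at a point are independent, and we may
specialize them.

The \emph{symbol} is obtained from the terms of highest total order by replacing
the derivatives of each argument by a vector variable. Under an integral, the
sum of these variables is zero. We take symbols only modulo a power of $\fm$.
Commutators of covariant derivatives do not affect them. A prime denotes the
Fr\'echet derivative with respect to $g$ when it is attached to a function of
the metric, and a star denotes the adjoint operator.

\begin{lemma}\label{lem:order}
Let $V\neq0$ be a homogeneous polynomial of degree $n\geq1$ in the curvature
variables, and let $t$ be the highest order of a variable which occurs in it.
Then $V'$ has order exactly $t$ modulo $\fm^n$, and $\nabla V$ depends on
variables of order $t+1$ modulo $\fm^{n+1}$.
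\end{lemma}
\begin{proof}
The symbol $\sigma(\xi)\cdot a$ of $V'$ is the derivative of $V$ along the
change $\xi^{\otimes t}\otimes a$ of the $t$-th derivatives of $g$. These tensors
span all such changes, so $\sigma\neq0$. The corresponding derivative of
$\nabla V$ in order $t+1$ is $(\sigma(\xi)\cdot a)\,\xi$.
\end{proof}

For example, at $o$ the adjoint of $r'$ is the operator
\begin{equation}\label{eq:R}
\sR N=G^{-1}\nabla\nabla N-(d-1)\kappa Ng .
\end{equation}

\subsection{Hamiltonian derivations.}
A natural density $H$ defines the derivations $X_N=\{\,\cdot\,,H[N]\}$, for which
$X_Ng=\delta H[N]/\delta\pi$ and $X_N\pi=-\delta H[N]/\delta g$. They map
$\fm^{n+1}$ to $\fm^n$ and $I^{k+1}$ to $I^k$. By \eqref{eq:diff} we have, for
any natural $H$,
\begin{equation}\label{eq:XD}
X_N(\sg\fd_i)=H\,\nabla_iN .
\end{equation}
If $H$ satisfies \eqref{eq:dirac}, the Jacobi identity gives
\begin{equation}\label{eq:comm}
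[X_N,X_M]\,g=\{g,\{H[M],H[N]\}\}=\Lie_{\omega(M,N)}g .
\end{equation}

\section{Construction of representations.}\label{sec:2}

\subsection{The Lovelock constraints.}
For a polynomial $\Phi$ in two commuting symbols $\rho$ and $K$, and a symmetric
tensor $K$, define the scalar $\la\Phi\ra$ by linearity and
\[
\la\rho^aK^b\ra=2^{-a}\,\delta^{i_1\dots i_{2a+b}}_{j_1\dots j_{2a+b}}\,
\rho_{i_1i_2}{}^{j_1j_2}\cdots\rho_{i_{2a-1}i_{2a}}{}^{j_{2a-1}j_{2a}}\,
K_{i_{2a+1}}^{j_{2a+1}}\cdots K_{i_{2a+b}}^{j_{2a+b}} .
\]
The tensors $\la\Phi\ra^i_k$ and $\la\Phi\ra^{ij}_{kl}$ are defined in the same
way, with one or two further pairs of free indices in the generalized Kronecker
symbol.

Let $c(x)=\sum_{1\leq n\leq d/2}c_nx^n$ with $\gamma=c_1\neq0$, and let
$\ell(\rho,K)$ be the polynomial, even in $K$, such that
\begin{equation}\label{eq:ell}
K\ell_K-\ell=-c(\rho+K^2).
\end{equation}
The equation $2p^i_k=\la\ell_K\ra^i_k$ reads $p=\gamma G^{-1}K+\cdots$, so it has
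an analytic solution $K=K_c(\rho,p)$. The \emph{Lovelock constraint} is the
Legendre transform
\[
h_c=2p\cdot K-\la\ell\ra,\qquad K=K_c(\rho,p)
\]
(cf.\ \cite{TZ}). It is even in $p$, and $\partial h_c/\partial p=2K_c$. For
$c(x)=\gamma x$, which is the only possibility when $d=3$, we get \eqref{eq:adm}
with $2\Lambda=d(d-1)\kappa$. Since $\partial h_c/\partial c_n=
-\partial\la\ell\ra/\partial c_n$, we have
\begin{equation}\label{eq:dc}
h_c\equiv-\gamma r\mod\fm^2,\qquad
\frac{\partial h_c}{\partial c_n}\equiv-\la\rho^n\ra\mod\fm^{n+1}.
\end{equation}
We include a proof of the following known fact.

\begin{proposition}\label{prop:lovelock}
The density $H_c=\sg h_c$ satisfies \eqref{eq:dirac}.
\end{proposition}
\begin{proof}
Put $[\Phi]_k=\la\Phi\ra^{ij}_{kl}\nabla_iK_j^l$. The Bianchi identity gives
$\nabla_i\la\Phi\ra^i_k=[\Phi_K]_k$. Write $\dot c$ for the derivative of $c$ at
$\rho+K^2$. By \eqref{eq:ell}, $\ell_{KK}=-2\dot c$ and
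$\ell_\rho-K\ell_{\rho K}=\dot c$. Hence $\fd=-[\ell_{KK}]=2[\dot c]$.

The variation of $H_c$ in $g$ at fixed $\pi$ is minus that of $\sg\la\ell\ra$ at
fixed $K$. For $\delta g=\delta H_c[M]/\delta\pi=2MK$ it equals $\sg T(M)$,
where, up to terms of order zero in $M$,
\[
T(M)=2\la\ell_\rho\ra^{ij}_{kl}\nabla_i\nabla^k(MK_j^l)
=2\nabla_i\big(\la K\ell_\rho\ra^i_k\nabla^kM\big)
+2[\ell_\rho-K\ell_{\rho K}]_k\nabla^kM .
\]
The first summand is self-adjoint, and the second is $\fd\cdot\nabla M$. Hence
$\{H_c[N],H_c[M]\}=\int\sg\big(NT(M)-MT(N)\big)=D[\omega(N,M)]$.
\end{proof}

\subsection{Shifts of the momentum.}
Let $\alpha^{ij}$ be a natural symmetric tensor which depends only on the
curvature variables and vanishes at $o$. Let $\hat\alpha=\sg\alpha$ and
\[
\Omega=g^{-1/2}(\hat\alpha'-\hat\alpha'^{\,*}),\qquad
\varepsilon=\Div\alpha,\qquad q=p-\alpha .
\]
We call $\alpha$ \emph{closed} if $\Omega=0$. For instance, the Cotton tensor is
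closed when $d=3$. Denote by $\{\,,\}^\sim$ the bracket for which $g$ and $\sg q$
are canonically conjugate. By the chain rule,
\begin{equation}\label{eq:shift}
\{\Phi,\Psi\}=\{\Phi,\Psi\}^\sim
-\int\sg\frac{\delta\Phi}{\delta\pi}\cdot\Omega\Big(\frac{\delta\Psi}{\delta\pi}\Big).
\end{equation}
We have $\int\hat\alpha\cdot\Lie_Yg=-2\int\sg\varepsilon_iY^i$ and
$\hat\alpha'(\Lie_Yg)=\Lie_Y\hat\alpha$. Varying $g$ in the first identity, we get
\begin{equation}\label{eq:gauge}
\sg\Omega(\Lie_Yg)=2\,\frac{\delta}{\delta g}\int\sg\varepsilon_iY^i .
\end{equation}
If $\alpha$ is closed, then $\sg\varepsilon_i$ does not depend on $g$, so
$\varepsilon=0$. In this case $p\mapsto p-\alpha$ preserves the bracket, the
metric and $D$, and therefore it takes representations to representations.

\subsection{Functions of the constraints.}
For a function $W(x,y)$ let $\cE(W)=W_x^2+2WW_y-4yW_y^2$.

\begin{proposition}\label{prop:dress}
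Let $H_0=\sg h$ be an ultralocal representation, and let $H=\sg W(h,|\fd|^2)$.
Then
\[
\{H[N],H[M]\}=\int\sg\cE(W)\;\fd\cdot\omega(N,M).
\]
\end{proposition}
\begin{proof}
At a given point of the phase space, $H[N]$ has the same differential as
\begin{equation}\label{eq:frozen}
H_0[NW_x]+D[2NW_y\fd]+\int N\hat Z\cdot g,\qquad
\hat Z=\sg\big(\tfrac12(W-xW_x-2yW_y)g^{-1}-W_y\fd^2\big),
\end{equation}
where $NW_x$, $2NW_y\fd$ and $\hat Z$ are regarded as fixed fields. The brackets
of the first summand with the third cancel upon skew-symmetrization in $N$ and
$M$, because $H_0$ is ultralocal. By \eqref{eq:diff} and \eqref{eq:dirac}, the
pairs of summands $(1,1)$, $(1,2)$, $(2,2)$ and $(2,3)$ contribute
$\sg\fd\cdot\omega(N,M)$ multiplied by
\[
W_x^2,\qquad 2xW_xW_y,\qquad 4yW_y^2,\qquad 2W_y(W-xW_x-4yW_y),
\]
respectively. Their sum is $\cE(W)$.
\end{proof}

\begin{remark}
Computations of this kind are due to Brown and Kucha\v r \cite{BK}, Kucha\v r and
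Romano \cite{KR} and Markopoulou \cite{M}, who looked for \emph{commuting}
combinations of the constraints. These correspond to $\cE(W)=0$; an example is
$W=(x^2-y)^{1/2}$. We need $\cE(W)=1$.
\end{remark}

Equation \eqref{eq:pde} can be written as $W_x=(1-2WW_y+4yW_y^2)^{1/2}$. Hence it
has a unique formal solution with any prescribed $W(0,y)\in y\R[[y]]$. By the
Cauchy--Kovalevskaya theorem, this solution converges if $W(0,y)$ does. For
example, $W(0,y)=-2ay$ gives $W=x+a(x^2-2y)+\cdots$.

\subsection{The classification theorem.}

\begin{theorem}\label{th:main}
Let $d\geq3$. An admissible density $H=\sg\fh$ satisfies the Dirac relation
\eqref{eq:dirac} if and only if
\[
\fh=W\big(h_c(g,p-\alpha),|\fd|^2\big),
\]
where $h_c$ is a Lovelock constraint, $\alpha$ is closed, and $W\in\R[[x,y]]$
satisfies \eqref{eq:pde}. The data $c,\alpha,W$ are uniquely determined by $H$.
\end{theorem}

The ``if'' part has just been proved. The rest is proved in Sections
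\ref{sec:3}--\ref{sec:5}.

\begin{corollary}\label{cor:main}
Let $H$ be an admissible representation.
\begin{enumerate}
\item[(a)] After the shift by $\alpha$, the constraints $H,D$ generate the same
differential ideal as $H_c,D$, and their Hamiltonian equations agree modulo this
ideal. For $d=3$ these are the vacuum Einstein equations with $\Lambda=3\kappa$.
\item[(b)] If $\fh$ has bounded degree in the derivatives of $p$, then
$\fh=h_c(g,p-\alpha)$.
\item[(c)] If $\fh$ is a convergent series in finitely many variables, then so
are $\alpha$ and $W$, and \eqref{eq:answer} holds in a neighbourhood of $o$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) holds because $W-x$ lies in the ideal $(x^2,y)$.

In (b), $W$ is a polynomial in $y$. Suppose that its leading term is $a(x)y^j$
with $j\geq1$. The coefficient of $y^{2j}$ in \eqref{eq:pde} shows that $a$ is
constant. Then the coefficient of $y^{2j-1}$ gives $(2j-4j^2)a^2=0$, a
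contradiction. Hence $W_y=0$ and $W=x$.

In (c), let $f$ be obtained from $\fh$ by setting the $\fd$-variables to zero.
Then $\alpha$ is the critical point of $f$ as a function of $p$, and it is
non-degenerate, so $\alpha$ is analytic. Setting the curvature variables and $p$
to zero in $\fh$, we see that $W(0,y)$ converges. Hence $W$ converges.
\end{proof}

\begin{remark}
Some assumption on the existence of solutions of the constraints is necessary.
Let $W(y)$ solve $W_y=(W+\sqrt{W^2-4y})^{-1}$ with $W(0)=1$. Then $\cE(W)=1$, so
$\sg W(|\fd|^2)$ is a representation, and it has no common zeros with $D$.
\end{remark}

\section{The Jacobi identity.}\label{sec:3}

\subsection{A functional equation for symbols.}
Consider the following equation for a polynomial map $u:\R^d\to\R^d$:
\begin{equation}\label{eq:T}
u(\xi)\cdot(\zeta-\eta)+u(\eta)\cdot(\xi-\zeta)+u(\zeta)\cdot(\eta-\xi)=0
\qquad\text{for }\xi+\eta+\zeta=0 .
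\end{equation}
The homogeneous components of a solution are solutions.

\begin{lemma}\label{lem:T}
Let $u$ be a solution of \eqref{eq:T}, homogeneous of degree $t$, and let
$\varphi=u\cdot\xi$. If $t=1$ or $t=3$, then $(t+1)u=\grad\varphi$. If $t=2$,
then $\varphi=0$. If $t\geq4$, then $u=0$.
\end{lemma}
\begin{proof}
For $t=1$ the left side of \eqref{eq:T} is $3\big(u(\eta)\cdot\xi-u(\xi)\cdot
\eta\big)$, so $u$ is a symmetric linear map. Let $t\geq2$. Eliminating $\eta$,
we get
\[
\varphi(\xi)+2u(\xi)\cdot\zeta
+(-1)^t\big(\varphi(\xi+\zeta)-2u(\xi+\zeta)\cdot\zeta\big)
=u(\zeta)\cdot(2\xi+\zeta).
\]
For odd $t$ the terms linear in $\zeta$ give $4u=\grad\varphi$. Hence
$4\varphi=(t+1)\varphi$, and $u=0$ unless $t=3$. For even $t$ we put $\zeta=0$ and
get $\varphi=0$. If moreover $t\geq4$, the terms quadratic in $\zeta$ give
$\partial_\zeta u\cdot\zeta=0$. Thus $u$ is a Killing field of degree $t>1$, and
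so $u=0$.
\end{proof}

\begin{lemma}\label{lem:w}
Let $0\neq e\in\R^d$, and let $w:\R^d\to\R^d$ be a homogeneous polynomial of
degree $t$ such that
\[
u=(\xi\odot w)e=(e\cdot\xi)w+(e\cdot w)\xi
\]
solves \eqref{eq:T}.
\begin{enumerate}
\item[(a)] If $u=0$, in particular if $t\geq3$, then $w=0$.
\item[(b)] If $t=0$, then $w$ is proportional to $e$.
\item[(c)] If $t=1$, then $w=\Theta\xi$, where $\Theta$ is skew-symmetric and
$\Theta e=0$.
\item[(d)] If $t=2$, then $4u=\grad\varphi$ and
$\partial_e\varphi=8(e\cdot\xi)(e\cdot w)$, where $\varphi=u\cdot\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a), (b) and (d) follow from Lemma \ref{lem:T} and the identity
$u\cdot e=2(e\cdot\xi)(e\cdot w)$. In (c) we have
$(e\cdot\xi)(w\cdot\xi)+(e\cdot w)|\xi|^2=0$. Hence $e\cdot w=a\,e\cdot\xi$ and
$w\cdot\xi=-a|\xi|^2$ for a constant $a$. Putting $\xi=e$ we get $a=0$.
\end{proof}

The next lemma controls the terms of $H$ which are quadratic in $\fd$.

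\begin{lemma}\label{lem:quad}
Let $w(z,b)$ be a $d\times d$ matrix of homogeneous polynomials of degree $s$ in
$z,b\in\R^d$, such that $w(z,b)^T=w(-b,-z)$. For $a,b,e_1,e_2\in\R^d$ let
\begin{equation}\label{eq:U}
U(\xi)=\big((b+\xi)\odot w(b+\xi,b)e_2\big)e_1
+\big((a+\xi)\odot w(a+\xi,a)e_1\big)e_2 .
\end{equation}
Suppose that $U\big(\xi-\frac{a+b}3\big)$ solves \eqref{eq:T} for all
$a,b,e_1,e_2$. Then $w$ is a scalar matrix if $s=0$, and $w=0$ if $s\geq1$.
\end{lemma}
\begin{proof}
For $s=0$ take $a=b=0$, $e_1=e_2$, and use Lemma \ref{lem:w}(b). Let $s\geq1$. We
shall use the following observation. If $y(z)$ is a vector field and $e,v,v'$ are
orthogonal to $z$, then the field $u=(z\odot y)e$ satisfies at $z$
\begin{equation}\label{eq:curl}
\partial_vu\cdot v'-\partial_{v'}u\cdot v
=(e\cdot v)(y\cdot v')-(e\cdot v')(y\cdot v).
\end{equation}

First we prove that
\begin{equation}\label{eq:perp}
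e'\cdot w(z,0)e=0\qquad\text{for }e,e'\perp z .
\end{equation}
Fix a unit vector $\nu$ and identify $\R\nu$ with $\R$. For $\xi,b\in\R\nu$ let
$\mu(\xi,b)$ be the compression of $w(b+\xi,b)$ to $\nu^\perp$. Take
$a,b\in\R\nu$ and $e_1,e_2\perp\nu$. By Lemma \ref{lem:T}, the curl of $U$
vanishes at $\xi=-(a+b)/3$. By \eqref{eq:curl} this gives, in $\Lambda^2\nu^\perp$,
\[
e_1\wedge\mu(\xi,b)e_2+e_2\wedge\mu(\xi,a)e_1=0,\qquad a=-b-3\xi .
\]
Contracting with $e_1$ and summing over an orthonormal basis of $\nu^\perp$, we
get $(d-2)\mu(\xi,b)+\mu(\xi,a)=\tr\mu(\xi,a)\cdot1$. The same holds with $a$ and
$b$ interchanged. Hence the reflection $b\mapsto-b-3\xi$ preserves $\tr\mu$ and
changes the sign of the traceless part of $\mu$ (which vanishes if $d\geq4$). By
the symmetry of $w$, the reflection $b\mapsto-b-\xi$ transposes $\mu$. Therefore
the polynomial $\mu$ is periodic in $b$ with period $4\xi$, so it does not depend
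on $b$. Its traceless part is then zero, and $\mu=\mu_0\,\xi^s$ with a scalar
$\mu_0$.

Put $m=(a+b)/3$. For $\xi\in\R\nu$ we now have
\[
\nu\cdot U(\xi-m)=\mu_0\,(e_1\cdot e_2)(\xi-m)^s(2\xi+m).
\]
By Lemma \ref{lem:T} this polynomial has degree at most $3$ in $\xi$ and no term
$\xi^2$. But $(\xi-m)^s(2\xi+m)$ has degree at least $4$ for $s\geq3$, and its
coefficient of $\xi^2$ is $2$ for $s=1$ and $-3m$ for $s=2$. Hence $\mu_0=0$, and
\eqref{eq:perp} follows.

Suppose now that $w\neq0$. Let $t$ be its degree in $z$, and let $w_t$ be the part
of this degree. By the symmetry of $w$ we have $t\geq1$. The leading component
\[
\big(\xi\odot w_t(\xi,b)e_2\big)e_1+\big(\xi\odot w_t(\xi,a)e_1\big)e_2
\]
solves \eqref{eq:T}. We show that $w_t=0$, which is a contradiction.

Let $t<s$. Taking $a=0$, we see that $y(\xi)=w_t(\xi,b)e_2$ satisfies the
hypothesis of Lemma \ref{lem:w} for every $e$. For $t\neq2$, parts (a) and (c) of
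that lemma give $y=0$. For $t=2$ the field $u=(\xi\odot y)e$ is a gradient. Since
$\dim\xi^\perp\geq2$, equation \eqref{eq:curl} shows that $y=\lambda(\xi)\xi$ for
a linear form $\lambda$. Then $u=2\lambda(\xi)(e\cdot\xi)\xi$, which is a gradient
only if $\lambda(\xi)(e\cdot\xi)$ is constant on spheres. Thus $\lambda=0$.

Let $t=s$, so that $w_t=w(z,0)$. Taking $e_1=e_2=e$, we see that $y=w(\xi,0)e$
satisfies the hypothesis of Lemma \ref{lem:w} with the same $e$. For $t\geq3$ we
get $y=0$. For $t=1$ we have $y\perp\xi$, and $y=0$ when $e=\xi$. By
\eqref{eq:perp}, also $y=0$ when $e\perp\xi$, so $y=0$ by linearity in $e$. For
$t=2$, equation \eqref{eq:perp} shows that $e\cdot y$, and hence $u$, vanishes
where $e\cdot\xi=0$. So $\varphi$ and its gradient vanish there. Since $\varphi$
is quadratic in $e$, we have $\varphi=(e\cdot\xi)^2\psi(\xi)$. By Lemma
\ref{lem:w}(d),
\[
8\,e\cdot y=2|e|^2\psi+(e\cdot\xi)\partial_e\psi .
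\]
Taking $e\perp\xi$, we get $\psi=0$. Hence $u=0$ and $y=0$.
\end{proof}

\subsection{Expansion in the momentum constraint.}
For a natural scalar $Q$ write $Q[N]=\int\sg NQ$, and let
\[
J(Q)=\sum_{\rm cyc}\int\sg\fd^i\,\frac{\delta Q[N_1]}{\delta\pi^{ij}}\,
\omega^j(N_2,N_3),
\]
where the sum is over the cyclic permutations of $N_1,N_2,N_3$. The integrand
vanishes identically if
\begin{equation}\label{eq:trivial}
\fd^i\,\frac{\delta Q[N]}{\delta\pi^{ij}}=Nu_j+u_{jk}\nabla^kN
\quad\text{with }u_{jk}=u_{kj}.
\end{equation}

From now on $H=\sg\fh$ is an admissible representation. Apply $X_{N_1}$ to
$\{H[N_2],H[N_3]\}=D[\omega(N_2,N_3)]$ and take the cyclic sum. The terms coming
from \eqref{eq:XD} cancel, and those coming from the inverse metric in $\omega$
remain. Hence the Jacobi identity reads
\begin{equation}\label{eq:J}
J(\fh)=0 .
\end{equation}

Let $Q\in I^k$. Denote by $Q_\fd$ its Fr\'echet derivative with respect to $\fd$,
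the other generators \eqref{eq:gens} being fixed, and let $Z(N)=Q_\fd^*N$. Then
$\delta Q[N]/\delta\pi\equiv\Lie_{Z(N)}g$ modulo $I^k$. Hence $J(Q)=0$ implies
\begin{equation}\label{eq:Jk}
\sum_{\rm cyc}\int\sg\fd^i\big(\nabla_iZ_j(N_1)+\nabla_jZ_i(N_1)\big)\,
\omega^j(N_2,N_3)\equiv0\mod I^{k+1}.
\end{equation}

\begin{proposition}\label{prop:expand}
We have $\fh\equiv f+\chi|\fd|^2$ modulo $I^3$, where $f$ and $\chi$ are natural
scalars and $f$ depends only on the curvature variables, $p$ and $S$.
\end{proposition}
\begin{proof}
Write \eqref{eq:J} as $\int\sg\fd^iY_i=0$, where
$Y_i=\sum_{\rm cyc}(X_{N_1}g)_{ij}\,\omega^j(N_2,N_3)$. Varying $\pi$, we get
$\Lie_Yg\equiv0$ modulo $I$. Modulo $I+\fm^n$, the symbol $\sigma$ of the
tridifferential operator $Y$ then satisfies $(\xi+\eta+\zeta)\odot\sigma=0$, so
$\sigma=0$. Since $n$ is arbitrary, $Y\equiv0$ modulo $I$.

Take $N_3=1$, and let $N_1$ and $N_2$ vanish at the point under consideration. We
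get $(X_{N_1}g)\nabla N_2\equiv(X_{N_2}g)\nabla N_1$. Therefore, modulo $I$, the
operator $N\mapsto X_Ng$ has order at most one, and its coefficient of $\nabla N$
is totally symmetric. The adjoint of this operator is the Fr\'echet derivative
of $\fh$ with respect to $p$, which thus involves only $\delta p$ and $\delta S$
modulo $I$. In other words, the partial derivatives of $\fh$ with respect to $C$
and to the $\fd$-variables lie in $I$. Hence $\fh=f+Q$, where $f$ is as in the
statement and $Q\in I^2$.

The scalar $f$ satisfies \eqref{eq:trivial}, so $J(Q)=0$. Modulo $I^3$, $Q$ is a
symmetric bidifferential operator applied to $(\fd,\fd)$, with coefficients in
$\cV/I$. Reduce these coefficients modulo $\fm^n$. Write the symbol as
$e_1\cdot w(-a,b)e_2$, where $a,b$ are the variables of the two factors $\fd$ and
$e_1,e_2$ are their values. Then $w(z,b)^T=w(-b,-z)$, and $Z(N_1)$ has the symbol
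$2w(b+\xi,b)e_2$. Regard \eqref{eq:Jk} as an identity in the five arguments
$N_1,N_2,N_3,\fd,\fd$. Its symbol is
\[
U(\xi)\cdot(\zeta-\eta)+U(\eta)\cdot(\xi-\zeta)+U(\zeta)\cdot(\eta-\xi)=0,
\qquad \xi+\eta+\zeta+a+b=0,
\]
with $U$ as in \eqref{eq:U}. After applying any linear form to the coefficients,
we are in the situation of Lemma \ref{lem:quad}. Hence the operator has order
zero and is scalar. This holds for every $n$.
\end{proof}

\section{Restriction to the momentum constraint.}\label{sec:4}

The aim of this section is to determine $f$.

\subsection{The closure relations.}
We have
\[
\frac{\delta f[N]}{\delta\pi}=2NK+2A^k\nabla_kN,\qquad
A=-\tfrac12f_S,\qquad K=\tfrac12f_p+\nabla_kA^k,
\]
where $A$ is a totally symmetric tensor of rank $3$. The Hamiltonian derivations
of $\fh$ and $f$ agree modulo $I$. In this section $X_N$ denotes that of $f$.

\begin{lemma}\label{lem:closure}
Let $\beta=1-2\chi f$. Modulo $I$ we have
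\begin{align}
&\{f[N],f[M]\}\equiv0,\label{eq:C0}\\
&X_NA\equiv0&&\text{where $N=0$ and $\nabla N=0$},\label{eq:C1}\\
&X_NK-(X_1A^k)\nabla_kN\equiv\beta\,\nabla\nabla N+\tfrac12\nabla\beta\odot\nabla N
&&\text{where $N=0$}.\label{eq:C2}
\end{align}
\end{lemma}
\begin{proof}
Relation \eqref{eq:C0} follows from \eqref{eq:dirac}. By Proposition
\ref{prop:expand},
\[
\frac{\delta H[M]}{\delta\pi}\equiv\frac{\delta f[M]}{\delta\pi}
+\Lie_{2\chi M\fd}\,g\mod I^2 .
\]
By \eqref{eq:XD}, the derivation of $H[N]$ takes the last term to
$\Lie_{2\chi fM\nabla N}g$ modulo $I$. Hence \eqref{eq:comm} gives
\begin{multline*}
MX_NK-NX_MK+(X_NA^k)\nabla_kM-(X_MA^k)\nabla_kN\\
\equiv\tfrac12\Lie_{\beta\omega(M,N)}g
=\beta(M\nabla\nabla N-N\nabla\nabla M)+\tfrac12\nabla\beta\odot\omega(M,N).
\end{multline*}
For \eqref{eq:C1} let $M$, $N$ and $\nabla N$ vanish at the point. For
\eqref{eq:C2} take $M=1$.
\end{proof}

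\subsection{The terms of lowest degree.}
We shall use twice that the map
\begin{equation}\label{eq:bij}
a\mapsto a-\Sym(g\otimes\tr a)
\end{equation}
on totally symmetric tensors of rank $3$ is bijective. Indeed, it multiplies
$\tr a$ by $(1-d)/3$, and it is the identity on traceless tensors.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item[(a)] $f\equiv-\gamma r$ modulo $\fm^2$, for a constant $\gamma\neq0$.
\item[(b)] If $A\in\fm^n$, then the component of $A$ of degree $n$ depends only
on the curvature variables.
\item[(c)] At $o$ we have $f_{pS}=f_{SS}=0$ and $f_{pp}=2G/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is no invariant totally symmetric tensor of rank $3$. Hence $A$ vanishes at
$o$, and so do $f$ and $f_p$, by admissibility. Thus $X_Ng\in\fm$, the tensor
$X_1A$ vanishes at $o$, and the linear part of $f$ involves only the curvature
variables. The symbol of its Fr\'echet derivative is equivariant and annihilates
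all $\xi\odot v$, so it is a multiple of $|\xi|^{2j}G^{-1}\xi^2$, the symbol of
$(\Delta^jr)'$. By induction on the order, $f\equiv-\gamma(\Delta)r$ modulo
$\fm^2$ for a polynomial $\gamma$.

At $o$ we then have $X_Np=\sR\gamma(\Delta)N$. Let $K_1$ be the Fr\'echet
derivative of $K$ with respect to $p$ at $o$. By \eqref{eq:C2},
\begin{equation}\label{eq:K1}
K_1\circ\sR\circ\gamma(\Delta)=\nabla\nabla+(\text{an operator of order }0).
\end{equation}
The tensor $\xi^2$ is not divisible by $|\xi|^2$, so $\gamma$ is a non-zero
constant. This proves (a).

Let $N$ and $\nabla N$ vanish at the point. At $o$ the derivation $X_N$ vanishes
on the curvature variables, and $X_Np=\gamma G^{-1}\nabla\nabla N$, while $X_NS$
is $\gamma$ times the image of $\nabla\nabla\nabla N$ under \eqref{eq:bij}. These
values are arbitrary. Hence the component of degree $n-1$ of \eqref{eq:C1} gives
(b).

For $n=1$, part (b) says that $f_{pS}=f_{SS}=0$ at $o$. Then
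$K_1=\frac12f_{pp}(o)$, and \eqref{eq:K1} gives $\gamma K_1G^{-1}=1$.
\end{proof}

By Lemma \ref{lem:low}(c), the equation $f_p=0$, with $p=\alpha$ and
$S=\Sym\nabla\alpha$, can be solved degree by degree. It has a unique solution
$\alpha\in\fm$ depending on the curvature variables, and this solution is natural.
We do not yet know that $\alpha$ is closed, so we keep the objects
$\Omega,\varepsilon,q$ of Section \ref{sec:2}. From now on we regard $f$ as a
series in the curvature variables, $q$ and $\tilde S=\Sym\nabla q$. We have
\begin{equation}\label{eq:norm}
f_q=0\ \text{ at }q=\tilde S=0,\qquad \Div q\equiv-\varepsilon\mod I .
\end{equation}

\subsection{Divergence-free curvature tensors.}
The following is a variant of Lovelock's theorem \cite{L} (see also \cite{DP}).
We need it for tensors which are not known in advance to be gradients.

\begin{lemma}\label{lem:P}
Let $P^{ijkl}(\rho)$ be an equivariant homogeneous polynomial of degree
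$n-1\geq1$ with the symmetries of a curvature tensor. Suppose that
$\nabla_kP^{ijkl}=0$ whenever $\nabla\rho$ satisfies the Bianchi identity. Then
$P$ is a constant multiple of $\partial\la\rho^n\ra/\partial\rho$. In particular,
$P=0$ if $2n>d$.
\end{lemma}
\begin{proof}
The tensors $(x\wedge y)^{\otimes2}$ span the space of curvature tensors. Polarize
$P$, evaluate it on $(x_a\wedge y_a)^{\otimes2}$, $1\leq a<n$, and contract the
result with $(x_n\wedge y_n)^{\otimes2}$. We obtain an $SO(d)$-invariant
polynomial $\Phi$, quadratic in each of $2n$ vectors, which determines $P$.

The tensor $\xi\otimes(x\wedge y)^{\otimes2}$ satisfies the Bianchi identity if
$\xi$ lies in the span of $x$ and $y$. Hence $\Phi$ depends on $x_n,y_n$ only
modulo the span $E$ of the other vectors. If $2n>d$, then in general $E$ has
codimension at most $1$, so $\Phi=0$.

Let $2n\leq d$, and let $\Gamma$ be the Gram determinant of the $2n$ vectors. By
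invariance under $SO(E^\perp)$, the ratio $\Phi/\Gamma$ does not depend on
$x_n,y_n$. Being an $SO(d)$-invariant function of fewer than $d$ vectors, it is
$O(d)$-invariant. Hence $\Phi$ is a polynomial in the scalar products, which are
algebraically independent. The determinant $\Gamma$ is irreducible in these
variables and involves $x_n$, so it divides $\Phi$. Comparing degrees, we find
that $\Phi/\Gamma$ is constant. Finally, for
$P=\partial\la\rho^n\ra/\partial\rho$ this constant is non-zero, by the definition
of the generalized Kronecker symbol.
\end{proof}

\subsection{The inductive step.}

\begin{proposition}\label{prop:f}
The tensor $\alpha$ is closed, and $f=F(h_c(g,q))$ for a Lovelock constraint
$h_c$ and a series $F(x)=x+O(x^2)$.
\end{proposition}
\begin{proof}
We show by induction on $n\geq2$ that there are $c$, with $c_1=\gamma$, and
$F=x+O(x^2)$, such that $f^0=F(h_c(g,q))$ satisfies
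\begin{equation}\label{eq:ind}
f-f^0\in\fm^n,\qquad\varepsilon\in\fm^{n-1},\qquad\Omega\equiv0\mod\fm^{n-2}.
\end{equation}
The step from $n$ to $n+1$ will change only the coefficients of $x^n$ in $c$ and
$F$, so the proposition follows. For $n=2$ take $c=\gamma x$ and $F=x$. Assume
\eqref{eq:ind}, and let $V$ be the component of $f-f^0$ of degree $n$. If $n=2$,
then $V$ has no terms quadratic in $q$, by Lemma \ref{lem:low}(c).

\medskip
\emph{Step 1: $V$ depends only on the curvature variables, and
$\varepsilon\in\fm^n$.}
Write $\delta V[N]/\delta\pi=2N\bar K+2\bar A^k\nabla_kN$, where
$\bar A=-\frac12V_{\tilde S}$. We compute \eqref{eq:C0} modulo $I+\fm^n$ by means
of \eqref{eq:shift}. The term with $\Omega$ lies in $\fm^n$, because
$\delta f[N]/\delta\pi\in\fm$. By Proposition \ref{prop:dress} and
\eqref{eq:norm},
\[
\{f^0[N],f^0[M]\}^\sim\equiv2\int\sg\varepsilon\cdot\omega(N,M).
\]
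In the terms containing $f-f^0$, only the value
$\delta f^0[N]/\delta g=-\gamma\sg\sR N$ at $o$ contributes. Hence
\begin{equation}\label{eq:step1}
\int\sg\Big(\varepsilon\cdot\omega(N,M)
-\gamma\,\sR N\cdot(M\bar K+\bar A^k\nabla_kM)
+\gamma\,\sR M\cdot(N\bar K+\bar A^k\nabla_kN)\Big)\equiv0 .
\end{equation}
The symbol of order three gives $\bar A(\xi,\xi,\xi)=|\xi|^2\,\xi\cdot\tr\bar A$.
So $\bar A$ is in the kernel of \eqref{eq:bij}, and $V$ does not depend on
$\tilde S$. Let $\tau=G^{-1}\bar K=\frac12G^{-1}V_q$. After integration by parts,
\eqref{eq:step1} becomes
\begin{equation}\label{eq:tau}
\gamma\Div\tau\equiv\varepsilon\mod I+\fm^n .
\end{equation}

Modulo $I$ we are free to add $\xi\otimes v^2$, with $\xi\perp v$, to $\nabla q$.
Hence $\tau_q(v^2)\xi=0$ for $\xi\perp v$, that is, every $v^2$ is an eigenvector
of $\tau_q$. The eigenvalue is continuous in $v\neq0$ and takes finitely many
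values, so $\tau_q$ is a scalar $\lambda$. The symmetry of second derivatives
shows that $\lambda$ does not depend on $q$, and then $\tau=\lambda q$ by
\eqref{eq:norm}.

If $n=2$, then $\lambda=0$, and \eqref{eq:tau} gives $\varepsilon\in\fm^2$. If
$n\geq3$, then $\lambda\Div q\equiv-\lambda\varepsilon\in\fm^{2n-3}\subset\fm^n$,
and \eqref{eq:tau} reads $\gamma\,q\nabla\lambda\equiv\varepsilon$. Since
$\varepsilon$ does not depend on $q$, both sides vanish. Thus
$\varepsilon\in\fm^n$, and $\lambda=0$ by Lemma \ref{lem:order}.

\medskip
\emph{Step 2: the component of \eqref{eq:C2} of degree $n-1$.}
We now have $A\in\fm^n$. By Lemma \ref{lem:low}(b), its component of degree $n$
depends only on the curvature variables. It follows that $X_1A\in\fm^n$ and that
\[
K\equiv K^0+K^{(n)}\mod\fm^{n+1},\qquad K^0=F_x(h_c)K_c,
\]
where $K^{(n)}$ is a homogeneous polynomial of degree $n$ in the curvature
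variables and $q$.

Let $X^0_N$ and $X^c_N$ be the derivations of $f^0$ and $h_c(g,q)$ with respect to
$\{\,,\}^\sim$, and let $N$ vanish at the point. By Proposition
\ref{prop:lovelock} and \eqref{eq:comm}, we have there $X^c_NK_c=\nabla\nabla N$
and $X^c_Nh_c=-4\Div q\cdot\nabla N\in I+\fm^n$. By \eqref{eq:frozen}, $X^0_N$
acts on functions of $\rho$ and $q$ at this point as $X^c_{F_xN}$. Hence
\begin{equation}\label{eq:back}
X^0_NK^0\equiv\beta^0\,\nabla\nabla N+\tfrac12\nabla\beta^0\odot\nabla N
\mod I+\fm^n,\qquad\beta^0=F_x(h_c)^2 .
\end{equation}
Next, $K^0\equiv Gq/\gamma$ modulo $\fm^2$. By \eqref{eq:shift} we have, modulo
$\fm^n$,
\[
(X_N-X_N^0)g\equiv0,\qquad
(X_N-X_N^0)q\equiv-V'^{\,*}N-\frac2\gamma\Omega(NGq),\qquad
X_NK^{(n)}\equiv\gamma K^{(n)}_q(G^{-1}\nabla\nabla N).
\]
Subtract \eqref{eq:back} from \eqref{eq:C2} and apply $\gamma G^{-1}$. With
$\sigma=\gamma(\beta-\beta^0)$ and $\Psi=\gamma^2G^{-1}K^{(n)}_qG^{-1}$, we
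obtain, where $N=0$,
\begin{equation}\label{eq:E}
V'^{\,*}N+\frac2\gamma\Omega(NGq)
+G^{-1}\big(\sigma\nabla\nabla N+\tfrac12\nabla\sigma\odot\nabla N\big)
\equiv\Psi(\nabla\nabla N)\mod I+\fm^n .
\end{equation}
The coefficient of $\nabla\nabla N$ shows that $\sigma\in I+\fm^{n-1}$. So
\eqref{eq:E} is an identity in $\gr^{n-1}(\cV/I)$, in which $\Omega$ stands for its
component of degree $n-2$. Since $\varepsilon\in\fm^2$, we have $\Div q=0$ in
$\gr(\cV/I)$. Thus this algebra is graded by the degree in $q$ and its
derivatives, and $\nabla$ preserves the grading. Let $\sigma_0$ and $\sigma_1$ be
the components of $\sigma$ of degrees $0$ and $1$. Note that $\Psi$ contains no
derivatives of $q$.

\medskip
\emph{Step 3: the terms of degree $0$ in $q$.}
They show that $V'^{\,*}$ has order at most $2$. By Lemma \ref{lem:order}, $V$ is
a polynomial in $\rho$. Let $P=\partial V/\partial\rho$, so that
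\[
(V'^{\,*}N)^{jl}=-\nabla_i\nabla_k\big(N(P^{ijkl}+P^{ilkj})\big)
\]
up to terms of order zero. Put $\tilde P=P+\frac12\sigma_0\,\partial
r/\partial\rho$. The coefficient of $\nabla N$ in \eqref{eq:E} gives
$\nabla_k(\tilde P^{ijkl}+\tilde P^{ilkj})=0$. Thus $\nabla_k\tilde P^{ijkl}$ is
totally skew-symmetric, and it vanishes by the cyclic identity. Taking the trace,
we express $\nabla\sigma_0$ through $\rho$ and $\nabla\rho$. So $\sigma_0$ is a
polynomial in $\rho$, again by Lemma \ref{lem:order}.

By Lemma \ref{lem:P}, $\tilde P=a\,\partial\la\rho^n\ra/\partial\rho$, where we take
$a=0$ if $2n>d$. Then the differential of $V-a\la\rho^n\ra$ is proportional to
$dr$, and hence
\[
V=a\la\rho^n\ra+b\,r^n,\qquad a,b\in\R .
\]
Replace $c$ by $c-ax^n$ and $F$ by $F+b(-x/\gamma)^n$. By \eqref{eq:dc}, the new
$f^0$ satisfies $f-f^0\in\fm^{n+1}$.

\medskip
\emph{Step 4: the terms of degree $1$ in $q$.}
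Let $\Omega_t(\theta)$ be the part of $\Omega$ of order $t$, written as a
polynomial in $\theta\in\R^d$. If the order of $\Omega$ is at most $t$, then
\begin{equation}\label{eq:Om}
\Omega_t(-\theta)^T=-\Omega_t(\theta),\qquad\Omega_t(\theta)(\theta\odot v)=0 .
\end{equation}
The first relation expresses skew-adjointness. The second follows from
\eqref{eq:gauge} and $\varepsilon\in\fm^n$.

If $\Omega$ had order $t\geq3$, then \eqref{eq:E} would give
$\Omega_t(\theta)Gq=0$. So its order is at most $2$. The coefficient of
$\nabla\nabla N$ now shows that $\sigma_1=B\cdot q$, where the tensor $B$ depends
only on the curvature variables. Consider the terms which contain
$\nabla N=\theta$ and $\nabla q=\xi\otimes v^2$, with $\xi\perp v$. They say that
\[
\frac2\gamma\Omega_2(\theta)Gv^2+\tfrac12(B\cdot v^2)\,G^{-1}\theta^2
\]
has zero derivative in $\theta$ along every $\xi\perp v$. This expression is
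therefore divisible by $(v\cdot\theta)^2$. It is quadratic in $v$ and in $\theta$,
so the quotient $B'$ depends on neither. By linearity,
\[
\frac2\gamma\Omega_2(\theta)Gq=q(\theta,\theta)B'-\tfrac12(B\cdot q)\,G^{-1}\theta^2
\qquad\text{for all }q .
\]
For $q=G^{-1}(\theta\odot v)$ we have $q(\theta,\theta)=0$, and the left side
vanishes by \eqref{eq:Om}. Hence $B=0$. Then $\Omega_2(\theta)$ is skew-symmetric
of rank at most one, so it is zero. The remaining terms with $\nabla N$ give
$\Omega_1=0$, and \eqref{eq:Om} gives $\Omega_0=0$. Thus $\Omega\equiv0$ modulo
$\fm^{n-1}$, and \eqref{eq:ind} holds for $n+1$.
\end{proof}

\section{Extension off the momentum constraint.}\label{sec:5}

Since $\alpha$ is closed, we may apply the corresponding shift and assume that
$\alpha=0$. Then $\fh\equiv F(h_c)$ modulo $I^2$.

\begin{lemma}\label{lem:ext}
Let $W\in\R[[x,y]]$ satisfy $W(x,0)=F(x)$. Suppose that
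$Q=\fh-W(h_c,|\fd|^2)$ lies in $I^k$ but not in $I^{k+1}$, where $k\geq2$. Let
$\bar Q$ be the homogeneous component of lowest degree of its class in
$I^k/I^{k+1}$. Then $k$ is even, and $\bar Q$ is a constant multiple of
$r^j|\fd|^k$ for some $j\geq0$.
\end{lemma}
\begin{proof}
Let $t$ be the highest order of a derivative of $\fd$ in $\bar Q$, and let the
vector $w(\xi)\neq0$ be the symbol of $\bar Q_\fd$. By \eqref{eq:frozen}, the
scalar $W(h_c,|\fd|^2)$ satisfies \eqref{eq:trivial}, with
$u_{jk}=2W_y(|\fd|^2g_{jk}+\fd_j\fd_k)$. Hence $J(Q)=0$. Take the component of
lowest degree of \eqref{eq:Jk}, and then its symbol in $N_1,N_2,N_3$. We find
that $w$ satisfies the hypothesis of Lemma \ref{lem:w} with $e=\fd$, for all real
values of the generators with $\fd\neq0$. In particular, $t\leq2$.

Now expand \eqref{eq:dirac} modulo $I^k$. By \eqref{eq:XD}, the derivations of $Q$
preserve $I$, so $\{Q[N],Q[M]\}\equiv0$. For the same reason,
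\[
\{Q[N],W[M]\}\equiv\int\sg N\,T(M),\qquad T(M)=Q_\fd\big(F(h_c)\nabla M\big).
\]
By Proposition \ref{prop:dress}, it follows that
\[
\int\sg\big(NT(M)-MT(N)\big)\equiv\int\sg\big(1-\cE(W)\big)\,\fd\cdot\omega(N,M)
\mod I^k .
\]
The coefficients on the left lie in $I^{k-1}$ and, modulo $I^k$, have degree at
least $\deg\bar Q$. Hence the same is true of $(1-\cE(W))\fd$. Recall that
$\cE(W)$ is a series in $h_c$ and $|\fd|^2$, and that the leading term of $h_c$ is
$-\gamma r$. Taking the components of degree $\deg\bar Q$, we conclude that, for
$\bar T(M)=\bar Q_\fd(r\nabla M)$,
\begin{equation}\label{eq:TT}
(\bar T-\bar T^*)M=2a\,r^m|\fd|^{k-2}\,\fd\cdot\nabla M+(\text{a term of order }0).
\end{equation}
Here $a$ is a constant, which is zero if $k$ is odd.

Let $t=2$. The symbol of order three in \eqref{eq:TT} gives $w\cdot\xi=0$. Put
$\psi=\fd\cdot w$. In the notation of Lemma \ref{lem:w}(d) we have
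$\varphi=\psi|\xi|^2$, and so
$|\xi|^2\partial_\fd\psi=6(\fd\cdot\xi)\psi$, where the derivative is taken in
$\xi$. Thus $\psi=\psi_0|\xi|^2$ with $2\psi_0=6\psi_0$. Hence $\varphi=0$ and
$w=0$, a contradiction.

Let $t=1$. By Lemma \ref{lem:w}(c), the matrix
$\Theta^{ij}=\partial\bar Q/\partial(\nabla_j\fd_i)$ is skew-symmetric, and
$\Theta\fd=0$. Therefore $\bar T(M)=(\partial^i\bar Q)\nabla_iM$, where
\[
\partial^i=r\frac{\partial}{\partial\fd_i}
+(\nabla_jr)\frac{\partial}{\partial(\nabla_j\fd_i)} .
\]
By \eqref{eq:TT}, $\partial^i\bar Q$ does not depend on $\nabla\fd$, so
$\partial^i\Theta=0$. Applying $\partial^i$ to $\Theta\fd=0$, we get $r\Theta=0$,
again a contradiction.

Hence $t=0$, and \eqref{eq:TT} reads
$r\,\partial\bar Q/\partial\fd=a\,r^m|\fd|^{k-2}\fd$. By Euler's identity,
$kr\bar Q=a\,r^m|\fd|^k$, which proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
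Start with $W=F(x)$ and $k=2$. In the situation of Lemma \ref{lem:ext} we can
cancel $\bar Q$ by adding a multiple of $x^jy^{k/2}$ to $W$. Repeating this, and
passing to the $\fm$-adic limit, we achieve $Q\in I^{k+1}$. Letting $k$ tend to
infinity, we obtain $\fh=W(h_c,|\fd|^2)$ with $W(x,0)=x+O(x^2)$. No non-zero
series in $x,y$ vanishes upon the substitution $x=h_c$, $y=|\fd|^2$. Hence
Proposition \ref{prop:dress} gives $\cE(W)=1$.

It remains to prove uniqueness. The tensor $\alpha$ is the unique critical point
of $f$ as a function of $p$. The critical value is $F(-\la c(\rho)\ra)$. It
determines $c$ and $F$ degree by degree, because $r^n$ and $\la\rho^n\ra$ are
linearly independent for $2\leq n\leq d/2$: the second is non-zero, but vanishes
at $\rho=(x\wedge y)^{\otimes2}$. Finally, $\fh$, $c$ and $\alpha$ determine $W$.
\end{proof}

\end{document}
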